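\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of large deviations for random zeros]{A short proof of the large deviation estimates for random zeros on punctured Riemann surfaces}
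\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of the large deviation estimates of Drewitz, Liu and Marinescu for zeros and supremum norms of random holomorphic sections on punctured Riemann surfaces. We evaluate the section at a determinantal sample of points, whose density cancels the Jacobian of the evaluation map. Jensen's inequality then controls the logarithm of the section in $\mathcal L^1$. No expansion of the Bergman kernel and no off-diagonal estimate is needed. The same argument gives the corresponding results on complete Hermitian manifolds of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Random holomorphic sections and their zeros}
A random analytic function is very unlikely to have far more or far fewer zeros in a region than expected. Estimates of this kind go back to Offord \cite{Off}, and Sodin and Tsirelson \cite{ST} found the correct order of decay for the Gaussian entire function. For powers $L^p$ of a positive line bundle on a compact K\"ahler manifold of dimension $m$, the zeros of Gaussian sections equidistribute as $p\to\infty$ by Shiffman and Zelditch \cite{ShZ}. Shiffman, Zelditch and Zrebiec \cite{SZZ} showed that a fixed deviation from this limit has probability at most $\exp(-cp^{m+1})$.

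Drewitz, Liu and Marinescu \cite{DLM} extended the latter result to non-Gaussian coefficients and to noncompact manifolds, above all to Riemann surfaces with cusps. Their proof follows the plan of \cite{SZZ}. Near-diagonal and off-diagonal expansions of the Bergman kernel show that the values of the section on a lattice of mesh comparable to $p^{-1/2}$ are weakly correlated. Together with a bound for marginal densities, this shows that the supremum of the section on an open set is rarely small. A Poisson kernel argument converts this into an $\mathcal L^1$ bound for the logarithm of the section, and a separate lemma controls the vanishing orders at the cusps. Later work on infinite dimensional Gaussian ensembles \cite{DLM2} also rests on near-diagonal kernel asymptotics. Finer results on hole events for compact Riemann surfaces can be found in \cite{DGW,WX}.

In this paper we obtain the $\mathcal L^1$ bound directly, from an elementary inequality about unit vectors in $\C^n$ (Proposition~\ref{prop:key}). This replaces all the steps above except the last, which we replace by counting zeros with the degree of $L$. Of the Bergman kernel we need only its order of magnitude on the diagonal, and we include the proof. The analytic results that we quote are the $\mathcal L^2$ estimate for $\dbar$ and the Poincar\'e--Lelong formula.

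\subsection{Geometric setting}\label{ss:geom}
Let $\Sb$ be a compact Riemann surface, $D\subset\Sb$ a finite set, and $\omega_\Sigma$ a Hermitian form on $\Sigma=\Sb\setminus D$. Let $L\to\Sb$ be a holomorphic line bundle with a Hermitian metric $h$ that is smooth over $\Sigma$, with curvature $R^L$. As in \cite{DLM}, we assume the following.
\begin{itemize}
\item[($\alpha$)] Around each point of $D$ there are a centered coordinate $z$ and a holomorphic frame $\mathbf 1$ of $L$ with $|\mathbf 1|_h^2=\big|\log|z|^2\big|$.
\item[($\beta$)] For some $\varepsilon_0>0$ we have $iR^L\ge\varepsilon_0\,\omega_\Sigma$ on $\Sigma$, and near each point of $D$,
\[
\omega_\Sigma=iR^L=\frac{i\,dz\wedge d\overline z}{|z|^2\log^2|z|^2}\,.
\]
\end{itemize}
We write $c_1(L,h)=\frac{i}{2\pi}R^L$. Let $H^0_{(2)}(\Sigma,L^p)$ be the space of holomorphic sections of $L^p$ over $\Sigma$ with $\|s\|^2=\int_\Sigma|s|^2_{h^p}\,\omega_\Sigma<\infty$, and let $d_p$ be its dimension. Fix an orthonormal basis $S^p_1,\dots,S^p_{d_p}$. The Bergman kernel function is
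\begin{equation}\label{eq:B}
B_p(x)=\sum_{j=1}^{d_p}|S^p_j(x)|^2_{h^p}=\max_{\|s\|=1}|s(x)|^2_{h^p}.
\end{equation}
For a nonzero section $s$, let $[\Div(s)]$ be the measure counting its zeros in $\Sigma$ with multiplicity. For an open set $U\subset\Sigma$, put
\[
\cN^U_p(s)=\int_U[\Div(s)],\qquad \cM^U_p(s)=\sup_U|s|_{h^p},\qquad \mathrm{Area}^L(U)=\int_U iR^L .
\]

We record two standard facts. First, let $p\ge2$ and write $s\in H^0_{(2)}(\Sigma,L^p)$ as $f\,\mathbf 1^{\otimes p}$ near a puncture. Then $f/z$ is square integrable for Lebesgue measure near $0$, hence holomorphic at $0$. So $s$ extends to $\Sb$ and vanishes on $D$. A nonzero section of $L^p$ over $\Sb$ has exactly $p\deg L$ zeros, and therefore
\begin{equation}\label{eq:count}
\cN_p^\Sigma(s)\le p\deg L\quad(s\neq0),\qquad d_p\le p\deg L+1 .
\end{equation}
Second,
\begin{equation}\label{eq:deg}
\int_\Sigma c_1(L,h)=\deg L>0 .
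\end{equation}
Indeed, write $h=e^\psi h_0$, where $h_0$ is smooth on $\Sb$ and $\psi=\log\big|\log|z|^2\big|$ near $D$. By Stokes' theorem, the integral of $\partial\dbar\psi$ outside the discs $\{|z|<r\}$ is $O(1/|\log r|)$, which tends to $0$ with $r$.

\subsection{Probabilistic setting}\label{ss:prob}
We consider the random section
\[
s_p=\sum_{j=1}^{d_p}\eta^p_jS^p_j ,
\]
where $\eta^p_1,\dots,\eta^p_{d_p}$ are independent complex random variables. We assume that there are constants $M_0>0$ and $C_0\ge1$ such that, for all $p$ and $j$,
\begin{equation}\label{eq:hyp}
\eta^p_j\text{ has a density on $\C$ bounded by }M_0,\qquad \E\big[|\eta^p_j|^{d_p}\big]\le C_0\,d_p^{\,d_p}.
\end{equation}
The law of $s_p$ is denoted by $\Upsilon_p$, and $\Upsilon=\prod_p\Upsilon_p$. In \cite{DLM} the coefficients are also required to be centered, with a common variance bounded from below. We do not need this.

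Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on the geometry, on $M_0$ and $C_0$, and on the sets, test forms and numbers $\delta$ under discussion, but never on $p$.

\subsection{Main results for punctured Riemann surfaces}
The following statements contain Theorems 1.4 and 1.5 and Corollary 1.6 of \cite{DLM}. We assume ($\alpha$), ($\beta$) and \eqref{eq:hyp}. The first concerns the size of the section.

\begin{theorem}\label{thm:sup}
Let $U\subset\Sigma$ be a nonempty open set and let $\delta>0$. For $p\gg0$,
\[
c\le\E\big[\cM^U_p(s_p)\big]\le Cp^{9/4},\qquad
\Upsilon_p\big(|\log\cM^U_p(s_p)|\ge\delta p\big)\le e^{-cp^2}.
\]
\end{theorem}

The main theorem concerns the zeros. In it, $U$ may reach the punctures.

\begin{theorem}\label{thm:zeros}
\textup{(a)} $\Upsilon$-almost surely, $\frac1p[\Div(s_p)]\to c_1(L,h)$ weakly on $\Sigma$.

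\textup{(b)} Let $U\subset\Sigma$ be an open set whose boundary has measure zero, and let $\delta>0$. For $p\gg0$,
\[
\Upsilon_p\Big(\Big|\frac1p\,\cN^U_p(s_p)-\frac{\mathrm{Area}^L(U)}{2\pi}\Big|>\delta\Big)\le e^{-cp^2}.
\]
\end{theorem}

Applying (b) to a disc $U'\subset U$ with $\delta=\mathrm{Area}^L(U')/4\pi$ bounds the hole probability.

\begin{corollary}\label{cor:hole}
If $U\subset\Sigma$ is open and nonempty, then $\Upsilon_p(\cN^U_p(s_p)=0)\le e^{-cp^2}$ for $p\gg0$.
\end{corollary}

\begin{remark}
The lower bound for the expectation in \cite[Theorem 1.4]{DLM} is $cp^{-2}$. That theorem and some of its higher dimensional analogues are worded for all $p$. They are proved for $p\gg0$ and must be read in this way, since $d_p$ can vanish for small $p$. The lower bounds for Gaussian hole probabilities in \cite[Proposition 1.7]{DLM} are a separate result, which we do not revisit.
\end{remark}

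\subsection{Intermediate results: the approach to Theorem \ref{thm:zeros}}
The key step involves no geometry. For $z,v\in\C^n$, write $z\cdot v=\sum_jz_jv_j$. Let $|z|$ be the Euclidean norm and $\mathrm{dVol}$ the Lebesgue measure.

\begin{proposition}\label{prop:key}
Let $(Y,\mu)$ be a probability space and $v:Y\to\C^n$ a measurable map with
\begin{equation}\label{eq:iso}
|v(y)|=1\quad\text{for all }y,\qquad\int_Yv_j\overline{v_k}\dd\mu=\frac{\delta_{jk}}n\,.
\end{equation}
For $|z|\le1$ put $\Phi(z)=-\int_Y\log|z\cdot v|\dd\mu\in[0,\infty]$. Then
\[
\int_{|z|\le1}e^{n\Phi(z)}\,\mathrm{dVol}(z)\le(2\pi e)^n .
\]
\end{proposition}

The factor $n$ in the exponent is the source of the speed $p^2$: we will take $n=d_p$, and the deviations of $\Phi$ that matter are of order $p$.

Proposition~\ref{prop:key} is a non-sharp complex instance of the geometric Brascamp--Lieb inequality of Ball \cite{Ball}, in the continuous form due to Barthe \cite{Ba04}. We prove it directly. The device of averaging against a squared determinant and then using convexity comes from the proof of the Ball--Barthe determinant inequality \cite{Ba98,LYZ}, and the averaging measure is a determinantal projection process \cite{HKPV}. Hisamoto \cite{His} recently used determinantal samples with a prescribed marginal to control Gaussian interpolation of sections, in a study of the metric entropy of K\"ahler potentials. Our contribution is the observation that this one inequality yields the estimates of \cite{SZZ,DLM}.

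It does so through the next theorem, a quantitative form of \cite[Lemma 1.6]{SZZ} and \cite[Proposition 1.9]{DLM}. For now, read it with $X=\Sigma$, $m=1$ and $\mathrm dV=\omega_\Sigma$. We will prove it in the setting of Subsection~\ref{ss:high}.

\begin{theorem}\label{thm:L1}
For every compact $K\subset X$ there are $c,C>0$ such that, for $p\gg0$ and all $\lambda\ge C\log p$,
\[
\Upsilon_p\Big(\int_K\big|\log|s_p|_{h^p}\big|\dd V\ge\lambda\Big)\le e^{-c\lambda p^m}.
\]
\end{theorem}

As in \cite{SZZ,DLM}, we pass from this estimate to the zeros by the Poincar\'e--Lelong formula \cite[Theorem 2.3.3]{MM}, which states that for $s\not\equiv0$,
\begin{equation}\label{eq:PL}
[\Div(s)]-p\,c_1(L,h)=\frac i\pi\,\partial\dbar\log|s|_{h^p}\quad\text{as currents on }X.
\end{equation}

\subsection{Hermitian manifolds of higher dimension}\label{ss:high}
Let $(X,\omega)$ be a connected complete Hermitian manifold of dimension $m$, with volume form $\mathrm dV=\omega^m/m!$. Let $(L,h)$ be a Hermitian holomorphic line bundle on $X$, and let $R^{\det}$ be the curvature of the metric induced by $\omega$ on $K_X^*$. Define $H^0_{(2)}(X,L^p)$, $d_p$, $B_p$, $s_p$ and $\cM_p^U$ as before, and let $[\Div(s)]$ be the current of integration over the zero divisor. We assume \eqref{eq:hyp} and
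\begin{equation}\label{eq:high}
iR^L\ge\varepsilon_0\,\omega,\qquad iR^{\det}\ge-C\omega,\qquad d_p=O(p^m).
\end{equation}
The punctured surface is an example with $m=1$. Indeed, $\omega_\Sigma$ is complete and has constant curvature near $D$, and \eqref{eq:count} bounds $d_p$.

Write $Z_s$ for the zero set of $s$, and put
\[
\Vol^L_{2m}(U)=\int_U\frac{c_1(L,h)^m}{m!},\qquad
\Vol^L_{2m-2}(Z_s\cap U)=\int_{Z_s\cap U}\frac{c_1(L,h)^{m-1}}{(m-1)!}\,.
\]
The next statement contains Theorems 1.13--1.15 of \cite{DLM}.

\begin{theorem}\label{thm:high}
Let $U\subset X$ be nonempty, open and relatively compact. Let $\varphi$ be a smooth $(m-1,m-1)$-form with compact support, and let $\delta>0$. The following estimates hold for $p\gg0$.

\textup{(a)} We have $c\le\E[\cM^U_p(s_p)]\le Cp^{2m}$ and $\Upsilon_p(|\log\cM^U_p(s_p)|\ge\delta p)\le e^{-cp^{m+1}}$.

\textup{(b)} We have
\[
\Upsilon_p\Big(\Big|\Big(\frac1p[\Div(s_p)]-c_1(L,h),\varphi\Big)\Big|>\delta\Big)\le e^{-cp^{m+1}}.
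\]
Moreover, $\Upsilon$-almost surely $\frac1p[\Div(s_p)]\to c_1(L,h)$ weakly as currents.

\textup{(c)} If $\partial U$ has measure zero, then
\[
\Upsilon_p\Big(\Big|\frac1p\Vol^L_{2m-2}(Z_{s_p}\cap U)-m\Vol^L_{2m}(U)\Big|>\delta\Big)\le e^{-cp^{m+1}}.
\]
For any nonempty open $W\subset X$, we have $\Upsilon_p(Z_{s_p}\cap W=\emptyset)\le e^{-cp^{m+1}}$.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{s:berg} contains two elementary bounds for $B_p$. In Section~\ref{s:proofs} we prove Proposition~\ref{prop:key} and Theorem~\ref{thm:L1}, and deduce Theorems~\ref{thm:zeros} and~\ref{thm:sup}. Section~\ref{s:high} treats Theorem~\ref{thm:high}. The proof of Theorem~\ref{thm:zeros} consists of Lemma~\ref{lem:compact} and Subsections~\ref{ss:key}--\ref{ss:zeros}.

\section{Bounds for the Bergman kernel function}\label{s:berg}
Both lemmas of this section are crude forms of known asymptotics; see \cite[Theorem 6.1.1]{MM} and \cite[Corollary 1.4]{AMM}. We include proofs to show that those asymptotics are not needed.

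\subsection{Bounds on compact sets}
We work in the setting of Subsection~\ref{ss:high} and use peak sections, as in \cite{Tian}. The $\mathcal L^2$ estimate of H\"ormander and Andreotti--Vesentini reads as follows \cite[Th\'eor\`eme 4.1]{Dem}.

\emph{Let $\Theta$ be a complete K\"ahler form on $X$, and $F$ a Hermitian holomorphic line bundle with $iR^F\ge\Theta$. Every $\dbar$-closed square integrable $F$-valued $(m,1)$-form $g$ can be written as $g=\dbar u$ with $\|u\|_\Theta\le\|g\|_\Theta$.}

By \eqref{eq:high}, this applies for $p\gg0$ to $\Theta=iR^L$ and $F=L^p\otimes K_X^*$, where $K_X^*$ carries the metric induced by $\omega$. The $F$-valued $(m,0)$-forms are the sections of $L^p$. The $\mathcal L^2$ norm of an $(m,0)$-form does not depend on the metric of the base, so $\|u\|_\Theta$ is our norm $\|u\|$.

\begin{lemma}\label{lem:compact}
If $K\subset X$ is compact, then $cp^m\le B_p\le Cp^m$ on $K$ for $p\gg0$. In particular, $cp^m\le d_p\le Cp^m$ for $p\gg0$.
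\end{lemma}

\begin{proof}
Around $x\in K$ choose centered coordinates $z$ and a holomorphic frame $e_L$ with $|e_L|_h^2=e^{-\phi}$. Multiplying $e_L$ by the exponential of a polynomial removes the pluriharmonic part of the $2$-jet of $\phi$. Since $iR^L>0$, we then have $c|z|^2\le\phi\le C|z|^2$ for $|z|\le r$. By compactness, $r$ and all constants can be chosen independent of $x$.

On the ball $|z|<p^{-1/2}$ the weight $p\phi$ is bounded. So the sub-mean inequality gives
\begin{equation}\label{eq:submean}
|u(x)|^2_{h^p}\le Cp^m\|u\|^2
\end{equation}
for every section $u$ of $L^p$ that is holomorphic on this ball. By \eqref{eq:B}, this proves the upper bound.

Let $\chi$ be a cutoff supported in $|z|<r$ and equal to $1$ on $|z|\le r/2$. Then $\|\chi e_L^{\otimes p}\|^2\le Cp^{-m}$, while $g=\dbar(\chi e_L^{\otimes p})$ satisfies $\|g\|_\Theta\le Ce^{-cp}$. Solve $\dbar u=g$ with $\|u\|\le Ce^{-cp}$. As $u$ is holomorphic on $|z|<r/2$, \eqref{eq:submean} gives $|u(x)|_{h^p}\le\frac12$ for $p\gg0$. Hence $s=\chi e_L^{\otimes p}-u$ is holomorphic, with $|s(x)|_{h^p}\ge\frac12$ and $\|s\|^2\le Cp^{-m}$. This proves the lower bound. The last assertion follows from $d_p=\int_XB_p\dd V$ and \eqref{eq:high}.
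\end{proof}

\subsection{A bound near the punctures}
The next lemma is used only for the upper bounds in Theorem~\ref{thm:sup}. Estimates of this type are familiar for cusp forms; see \cite{FJK}.

\begin{lemma}\label{lem:cusp}
For $p\gg0$ we have $\sup_\Sigma B_p\le Cp^{3/2}$.
\end{lemma}

\begin{proof}
Let $\|s\|=1$, and write $s=f\,\mathbf 1^{\otimes p}$ near a puncture. Put $z=e^{-w/2}$ with $w=t+i\theta$. The function $G(w)=f(z)$ is holomorphic and $4\pi i$-periodic on a half-plane $t>t_0>0$. There $|s|^2_{h^p}=|G|^2t^p$ and $\omega_\Sigma=\mathrm dt\dd\theta/(2t^2)$.

Let $w_0$ have real part $\tau\in[2t_0,p]$, and let $\Delta$ be the disc with center $w_0$ and radius $\rho=\tau/\sqrt p\le\sqrt p$. On $\Delta$ we have $|t/\tau-1|\le p^{-1/2}$, so $e^{p(t/\tau-1)}\le C(t/\tau)^{p-2}$. The function $|G|^2e^{p(t/\tau-1)}$ is the squared modulus of a holomorphic function, and $\Delta$ meets at most $C(1+\rho)$ period strips. The sub-mean inequality therefore gives
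\[
|G(w_0)|^2\tau^p\le\frac{C\tau^2}{\rho^2}\int_\Delta|G|^2t^{p-2}\dd t\dd\theta\le Cp(1+\rho)\le Cp^{3/2}.
\]
For $t\ge p$, write $|s|^2_{h^p}=|f/z|^2\,t^pe^{-t}$. Here $f/z$ is holomorphic at $0$ and $t^pe^{-t}$ is decreasing. By the maximum principle, $|s|_{h^p}$ is at most its maximum on the circle $t=p$. The rest of $\Sigma$ lies in a fixed compact set, where Lemma~\ref{lem:compact} applies.
\end{proof}

\section{Proofs of the results for punctured Riemann surfaces}\label{s:proofs}

\subsection{Proof of Proposition \ref{prop:key}}\label{ss:key}
For $\mathbf y=(y_1,\dots,y_n)\in Y^n$, let $A=A(\mathbf y)$ be the matrix with rows $v(y_1),\dots,v(y_n)$, and set
\[
\mathrm d\nu=\frac{n^n}{n!}\,|\det A|^2\dd\mu^{\otimes n}.
\]
We claim that $\nu$ is a probability measure whose $n$ marginals all equal $\mu$. Expand
\[
|\det A|^2=\sum_{\sigma,\sigma'}\sgn(\sigma\sigma')\prod_{i=1}^nv_{\sigma(i)}(y_i)\,\overline{v_{\sigma'(i)}(y_i)}
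\]
over pairs of permutations, and integrate in $y_2,\dots,y_n$. By \eqref{eq:iso}, only the terms with $\sigma=\sigma'$ survive, and they add up to $(n-1)!\,n^{1-n}|v(y_1)|^2=n!/n^n$. The claim follows by symmetry.

Consequently $n\Phi(z)=\int\log\prod_i|z\cdot v(y_i)|^{-1}\dd\nu$ for $|z|\le1$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
e^{n\Phi(z)}\le\frac{n^n}{n!}\int_{\{\det A\ne0\}}\frac{|\det A|^2}{\prod_i|(Az)_i|}\dd\mu^{\otimes n}(\mathbf y).
\end{equation}
Now fix $\mathbf y$ with $\det A\neq0$. The map $z\mapsto w=Az$ has real Jacobian $|\det A|^2$. It sends the unit ball into the unit polydisc, because the rows of $A$ are unit vectors. Hence
\[
\int_{|z|\le1}\frac{|\det A|^2}{\prod_i|(Az)_i|}\,\mathrm{dVol}(z)\le\int_{\max_i|w_i|\le1}\frac{\mathrm{dVol}(w)}{\prod_i|w_i|}=(2\pi)^n .
\]
Integrate \eqref{eq:jensen} over the unit ball, and use Tonelli's theorem and $n^n/n!\le e^n$. \qed

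\subsection{Proof of Theorem \ref{thm:L1}}
Put $n=d_p$ and $\eta=(\eta^p_1,\dots,\eta^p_n)$. By \eqref{eq:hyp}, the density of $\eta$ is at most $M_0^n$. Minkowski's inequality for $\sum_j|\eta_j^p|^2$ in $\mathcal L^{n/2}$ gives, for $n\ge2$,
\begin{equation}\label{eq:moment}
\E\big[|\eta|^n\big]^{1/n}\le C_0\,n^{3/2}.
\end{equation}
Choose a measurable unit frame of $L^p$, so that sections become functions. On $Y=\{B_p>0\}$ define
\[
v=B_p^{-1/2}(S^p_1,\dots,S^p_n),\qquad\mathrm d\mu=\frac{B_p}n\dd V .
\]
Since the basis is orthonormal, $\mu$ is a probability measure and \eqref{eq:iso} holds. Moreover, $|s_p|_{h^p}=B_p^{1/2}|\eta\cdot v|$.

Let $t>0$ and $z=e^{-t}\eta$. The density of $z$ is at most $(M_0e^{2t})^n$. Markov's inequality, applied with \eqref{eq:moment} and with Proposition~\ref{prop:key}, yields
\[
\Upsilon_p(|z|>1)\le\big(C_0n^{3/2}e^{-t}\big)^n,\qquad
\Upsilon_p\big(|z|\le1,\ \Phi(z)\ge3t\big)\le\big(2\pi eM_0\,e^{-t}\big)^n .
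\]
Outside these two events we have $\big|\log|\eta\cdot v|\big|\le t-\log|z\cdot v|$, and so
\begin{equation}\label{eq:good}
\int_Y\big|\log|\eta\cdot v|\big|\dd\mu\le t+\Phi(z)<4t .
\end{equation}

By Lemma~\ref{lem:compact}, there is $C_K>0$ such that $\mathrm dV\le C_K\dd\mu$ and $1\le B_p\le p^{m+1}$ on $K$ for $p\gg0$. Take $t=\lambda/(8C_K)$. If $\lambda\ge C\log p$ with $C$ large enough, then
\[
(m+1)\log p\le4t,\qquad C_0n^{3/2}+2\pi eM_0\le e^{t/2}.
\]
By the first inequality, \eqref{eq:good} implies $\int_K\big|\log|s_p|_{h^p}\big|\dd V<8C_Kt=\lambda$. By the second, the two exceptional events have total probability at most $e^{-nt/2}$. Since $n\ge cp^m$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:zeros}}\label{ss:zeros}
Almost surely $s_p\neq0$ for $p\gg0$. By \eqref{eq:PL}, every smooth test form $\varphi$ supported in a compact set $K$ satisfies
\begin{equation}\label{eq:test}
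\Big|\Big(\frac1p[\Div(s_p)]-c_1(L,h),\varphi\Big)\Big|\le\frac{C\|\varphi\|_{\mathcal C^2}}p\int_K\big|\log|s_p|_{h^p}\big|\dd V .
\end{equation}

(a) Take $\lambda=C\log p$ in Theorem~\ref{thm:L1}. By the Borel--Cantelli lemma, the integral in \eqref{eq:test} is almost surely $O(\log p)$. Letting $K$ run through a countable exhaustion, we obtain almost sure convergence for all $\varphi$ at once.

(b) We first bound the number of zeros from below in an arbitrary open set $W\subset\Sigma$. Since $c_1(L,h)$ has finite mass, there is $\varphi\in\mathcal C_0^\infty(W)$ with $0\le\varphi\le1$ and $\int\varphi\,c_1(L,h)\ge\int_Wc_1(L,h)-\delta/2$. Apply Theorem~\ref{thm:L1} with $\lambda$ a small multiple of $p$. Outside an event of probability at most $e^{-cp^2}$, the right side of \eqref{eq:test} is at most $\delta/2$, and then
\begin{equation}\label{eq:lower}
\frac1p\,\cN^W_p(s_p)\ge\frac1p\big([\Div(s_p)],\varphi\big)\ge\int_Wc_1(L,h)-\delta .
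\end{equation}
The choice $W=U$ gives one half of the assertion. For the other half take $W=\Sigma\setminus\overline U$. By \eqref{eq:count}, \eqref{eq:lower} and \eqref{eq:deg}, and because $\partial U$ has measure zero,
\[
\frac1p\,\cN^U_p(s_p)\le\deg L-\frac1p\,\cN^W_p(s_p)\le\deg L-\int_Wc_1(L,h)+\delta=\int_Uc_1(L,h)+\delta .
\]
The two exceptional events together have probability at most $e^{-cp^2}$ for $p\gg0$, after decreasing $c$. \qed

\subsection{Proof of Theorem \ref{thm:sup}}\label{ss:sup}
By the Cauchy--Schwarz inequality, $\cM^U_p(s_p)\le|\eta|\sup_UB_p^{1/2}$. Thus \eqref{eq:moment} and Lemma~\ref{lem:cusp} give
\begin{equation}\label{eq:supmoment}
\E\big[\cM^U_p(s_p)^{d_p}\big]^{1/d_p}\le C_0\,d_p^{3/2}\sup_UB_p^{1/2}\le Cp^{9/4}.
\end{equation}
This bounds the expectation from above. By Markov's inequality it also gives
\[
\Upsilon_p\big(\cM^U_p(s_p)\ge e^{\delta p}\big)\le\big(Cp^{9/4}e^{-\delta p}\big)^{d_p}\le e^{-cp^2}.
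\]
For the lower tail, fix a closed disc $K\subset U$. If $\cM^U_p(s_p)\le e^{-\delta p}$, then $\int_K\big|\log|s_p|_{h^p}\big|\dd V\ge\delta p\int_K\mathrm dV$. By Theorem~\ref{thm:L1}, this has probability at most $e^{-cp^2}$.

Finally, fix $x\in U$ and choose $j$ with $|S^p_j(x)|^2_{h^p}\ge B_p(x)/d_p\ge c$. Conditioning on all coefficients other than $\eta^p_j$, we find
\[
\Upsilon_p\big(|s_p(x)|_{h^p}\le r|S^p_j(x)|_{h^p}\big)\le\pi M_0r^2 .
\]
The choice $r=(2\pi M_0)^{-1/2}$ shows that $\E[\cM^U_p(s_p)]\ge c$. \qed

\section{Proof of the higher dimensional results}\label{s:high}
Lemma~\ref{lem:compact}, Theorem~\ref{thm:L1} and inequality \eqref{eq:test} hold on $X$, with the proofs given above.

\begin{proof}[Proof of Theorem \ref{thm:high}]
(a) Repeat Subsection~\ref{ss:sup}, with a closed ball $K\subset U$ and with Lemma~\ref{lem:compact} for $\overline U$ in place of Lemma~\ref{lem:cusp}. The bound in \eqref{eq:supmoment} becomes $Cp^{2m}$. Since $d_p\ge cp^m$, both tails are at most $e^{-cp^{m+1}}$.

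(b) The estimate follows from \eqref{eq:test} and Theorem~\ref{thm:L1}, with $\lambda$ a small multiple of $p$. The almost sure convergence is proved as in Theorem~\ref{thm:zeros}(a).

(c) Since $\partial U$ has measure zero, there are $\psi_1,\psi_2\in\mathcal C_0^\infty(X)$ with
\[
\psi_1\le1_U\le\psi_2,\qquad\int_X(\psi_2-\psi_1)\,\frac{c_1(L,h)^m}{(m-1)!}\le\frac\delta2 .
\]
Apply (b), with $\delta/2$ in place of $\delta$, to the two forms $\psi_k\,c_1(L,h)^{m-1}/(m-1)!$. As $[\Div(s_p)]\wedge c_1(L,h)^{m-1}$ is a positive measure, we obtain the required estimate with $Z_{s_p}$ counted with multiplicities.

These multiplicities are almost surely equal to $1$ in $U$. Indeed, $B_p>0$ on $U$ for $p\gg0$, so $\{(x,z)\in U\times\C^{d_p}:\sum_jz_jS^p_j(x)=0\}$ is a manifold. By Sard's theorem, almost every $z$ is a regular value of its projection to $\C^{d_p}$, and the corresponding section vanishes transversally on $U$.

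For the last assertion, take for $U$ a small ball in $W$ and put $\delta=\frac m2\Vol^L_{2m}(U)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} H.~Auvray, X.~Ma and G.~Marinescu, \emph{Bergman kernels on punctured Riemann surfaces}, Math. Ann. \textbf{379} (2021), 951--1002.

\bibitem{Ball} K.~Ball, \emph{Volumes of sections of cubes and related problems}, Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Ba98} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{Ba04} F.~Barthe, \emph{A continuous version of the Brascamp--Lieb inequalities}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1850, Springer, 2004, 53--63.

\bibitem{Dem} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

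\bibitem{DGW} T.-C.~Dinh, S.~Ghosh and H.~Wu, \emph{Hole event for random holomorphic sections on compact Riemann surfaces}, arXiv:2402.11672.

\bibitem{DLM} A.~Drewitz, B.~Liu and G.~Marinescu, \emph{Large deviations for zeros of holomorphic sections on punctured Riemann surfaces}, arXiv:2109.09156.

\bibitem{DLM2} A.~Drewitz, B.~Liu and G.~Marinescu, \emph{Toeplitz operators and zeros of square-integrable random holomorphic sections}, arXiv:2404.15983.

\bibitem{FJK} J.~S.~Friedman, J.~Jorgenson and J.~Kramer, \emph{Uniform sup-norm bounds on average for cusp forms of higher weights}, Arbeitstagung Bonn 2013, Progr. Math. 319, Birkh\"auser, 2016.

\bibitem{His} T.~Hisamoto, \emph{Metric entropy of K\"ahler potentials}, arXiv:2609.29002.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Determinantal processes and independence}, Probab. Surv. \textbf{3} (2006), 206--229.

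\bibitem{LYZ} E.~Lutwak, D.~Yang and G.~Zhang, \emph{Volume inequalities for subspaces of $L_p$}, J. Differential Geom. \textbf{68} (2004), 159--184.

\bibitem{MM} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{Off} A.~C.~Offord, \emph{The distribution of zeros of power series whose coefficients are independent random variables}, Indian J. Math. \textbf{9} (1967), 175--196.

\bibitem{ShZ} B.~Shiffman and S.~Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{SZZ} B.~Shiffman, S.~Zelditch and S.~Zrebiec, \emph{Overcrowding and hole probabilities for random zeros on complex manifolds}, Indiana Univ. Math. J. \textbf{57} (2008), 1977--1997.

\bibitem{ST} M.~Sodin and B.~Tsirelson, \emph{Random complex zeroes, III. Decay of the hole probability}, Israel J. Math. \textbf{147} (2005), 371--379.

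\bibitem{Tian} G.~Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{WX} H.~Wu and S.-Y.~Xie, \emph{Hole probabilities of random zeros on compact Riemann surfaces}, arXiv:2406.19114.

\end{thebibliography}

\end{document}
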